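# A necessary and sufficient condition for global well-posedness of the Kawahara equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all data on the line for which the Kawahara equation has a global weak solution that is uniformly locally square integrable in space-time. They are exactly the data whose free evolution has this property. The solution is unique among all such weak solutions and depends continuously on the data. No smallness or decay is assumed. The class contains $H^{-2}(\mathbb R)$, $L^2(\mathbb T)$, all bounded Hölder functions and their sums, but not all bounded continuous functions.

## 1. Introduction

We study real solutions of the Cauchy problem
$$u_t+\mu u_{xxx}+u_{xxxxx}+(u^2)_x=0,\qquad u(0)=u_0,\qquad x\in\mathbb R, \tag{1.1}$$
where $|\mu|\le1$. After a scaling and a reflection, every equation $u_t+\alpha u_{xxx}+\beta u_{xxxxx}+uu_x=0$ with $\beta\ne0$ has this form. It is a model for long capillary-gravity waves and for waves in plasmas [13].

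Ponce [19] obtained global solutions for smooth decaying data. Local well-posedness in $H^s(\mathbb R)$ was proved for $s>-1$ by Cui, Deng and Tao [7], and for $s>-7/4$ by Chen, Li, Miao and Wu [4]. Chen and Guo [3] reached $s=-7/4$ and made the solutions global by the I-method [6]. Kato proved local well-posedness for $s\ge-2$, ill-posedness for $s<-2$ [11], and global well-posedness for $s\ge-38/21$ [12]. Unconditional uniqueness is known in $L^2(\mathbb R)$, by Geba and Lin [9]. For regular data without decay, Zhao [22] constructed local solutions. For the KdV equation complete integrability gives much more, both in $H^{-1}$ [15, 18] and for bounded data [2, 21], but it is not available for (1.1).

Our purpose is to decide which data have a global solution, with no Sobolev space fixed in advance. The square in (1.1) is a locally integrable function exactly when $u\in L^2_{loc}(\mathbb R^2)$. We impose only the translation invariant form of this condition.

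**Definition 1.1.** For a compact time interval $I$ let
$$\|u\|_{\mathcal L(I)}=\sup_{x_0}\|u\|_{L^2(I\times(x_0,x_0+1))}.$$
A *weak solution* on a time interval is a distributional solution of the equation in (1.1) that lies in $\mathcal L(I)$ for every compact subinterval $I$. We write $\mathcal L=\bigcap_T\mathcal L([-T,T])$.

A weak solution is continuous in time with values in $\mathcal S'$, so its initial value is defined.

**Theorem 1.2.** *Two weak solutions on an open interval that agree at one time are equal.*

Let $W(t)$ be the linear group. With $f_K$ denoting Littlewood–Paley pieces, set
$$[f]_{K,x_0,T}=K^{-2}\|f\|_{L^2(|x-x_0|\le TK^4)},\qquad \|f\|_{X_T}^2=\|f_{\le1}\|_{L^\infty}^2+\sup_{x_0}\sum_{K\ge2}[f_K]_{K,x_0,T}^2,$$
and $X=\bigcap_TX_T$.

**Theorem 1.3.** *For real $u_0\in\mathcal S'(\mathbb R)$ the following are equivalent.*

*(a) $W(t)u_0\in\mathcal L$.*

*(b) $u_0\in X$.*

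*(c) The problem (1.1) has a global weak solution.*

*The solution is then unique, and $u(t)\in X$ for all $t$. If $W(t)u_0^k$ is bounded in $\mathcal L$ and converges to $W(t)u_0$ in $L^2_{loc}(\mathbb R^2)$, then the corresponding solutions are bounded in $\mathcal L$ and converge to $u$ in $L^2_{loc}(\mathbb R^2)$.*

Thus the only obstruction to global existence is linear focusing. From the definition, the vector space $X$ contains $H^{-2}(\mathbb R)$, $L^p(\mathbb R)$ for $1\le p<\infty$, periodic $L^2$ functions of any period, and the uniformly local spaces $H^s_{ul}$ with $s>0$. The last class includes step functions and all bounded Hölder functions. Condition (a) is modelled on the definition of $BMO^{-1}$ by Koch and Tataru [16] for the Navier–Stokes equations.

We do not prove that decay of the datum, such as membership of $H^{-2}(\mathbb R)$, persists. Periodic data below $L^2$ are not covered, since for them $u^2$ is not a function.

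Three difficulties arise. First, a weak solution has no a priori structure. A normal form, in the sense of Shatah [20] (see also [1]), turns (1.1) into an equation that is linear in a primitive of $u$, with potential $u^2$, and the structure is recovered by iteration. Second, a non-decaying background shifts high frequencies by an amount that is not perturbative, so we put it in the phase. Third, there is no finite conserved quantity. We localize the modified energy of [6, 3] in space, following the local energy estimates of [17] and the density-flux identities of [10]. Its error is controlled by long-time estimates, in the spirit of Dodson [8]. Intervals of length $K^4$ at frequency $K$ were used by Zhao [22].

Section 2 proves Theorem 1.2. Section 3 constructs the modified energies. Section 4 proves global existence and continuity. Section 5 shows that data outside $X$ have no global solution.

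**Notation and Definitions.** Let $L=\mu\partial_x^3+\partial_x^5$, $\omega(\xi)=\mu\xi^3-\xi^5$, $W(t)=e^{it\omega(D)}$ and $F=u^2$. A *smooth solution* is one in $C(\mathbb R;H^\infty)$. It exists for each datum in $H^\infty$, by the conservation laws (see [19]).

Fix an even smooth $\eta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The numbers $K,M,N$ are dyadic, and $\eta_K(\xi)=\eta(\xi/K)-\eta(2\xi/K)$. We write $f_K=\eta_K(D)f$, $f_{\le K}=\eta(D/K)f$ and $f_{>K}=f-f_{\le K}$. The symbol $f_{\sim K}$ denotes a sum of $O(1)$ pieces of frequency comparable to $K$, and $f_{\lesssim K}=f_{\le CK}$. The constant $K_0$ is large and absolute, and $c=2^{-8}$.

Put $\|f\|_r=\sup_{x_0}\|f\|_{L^2(x_0,x_0+r)}$; the symbol $\|f\|_\infty$ is the sup norm. Then $\|f\|_{r'}\lesssim(r'/r)^{1/2}\|f\|_r$ for $r'\ge r$. For $r\ge1/K$ we have Bernstein's inequalities
$$\|f_{\le K}\|_\infty\lesssim K^{1/2}\|f\|_r,\qquad \|f_{\le K}\|_r\lesssim K^{1/2}\sup_{|\Omega|=r}\|f\|_{L^1(\Omega)}.$$
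Here and below $\Omega$ is an interval. We use freely the almost orthogonality of Littlewood–Paley pieces in $L^2(\langle(x-x_0)/r\rangle^{-2}dx)$, $r\ge1$. In particular
$$\|f\|^2_{H^{-2}_{ul}}\sim\|f_{\le1}\|_1^2+\sup_{|\Omega|=1}\sum_{K\ge2}K^{-4}\|f_K\|^2_{L^2(\Omega)}.$$

On a time interval $I$ let $\|f\|_S=\|f\|_{L^\infty_xL^2_t}$ and $f^*(x)=\sup_{t\in I}|f(t,x)|$. For a space-time norm $Y$, the norm $(Y)_\ell$ is the supremum of the $Y$ norms over $I\times\Omega$ with $|\Omega|=\ell$.

Finally, $\mathcal O(f_1,\dots,f_k)$ denotes an expression $\int\prod_jf_j(x-y_j)\,d\nu(y)$, where $\nu$ has total variation $O(1)$. All our norms are translation invariant, so Hölder's inequality applies to it as to a product.

## 2. Uniqueness of weak solutions

We begin with two linear estimates. The first is a local form of the smoothing estimates of Kenig, Ponce and Vega [14].

**Lemma 2.1.** *Let $I=[t_0,t_1]$, $|I|\le T$, and $(\partial_t+L)w=\partial_xf+h$. Then*
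$$\|w\|_S+\sup_I\|w(t)\|_{H^{-2}_{ul}}\lesssim_T\|w(t_0)\|_{H^{-2}_{ul}}+\|w\|_{\mathcal L(I)}+\|h\|_{\mathcal L(I)}+\|f\|_{(L^1_{t,x})_1}.$$
*If $\partial_xf$ is replaced by $\partial_xf_{>N}$, the last term gains a factor $N^{-1/2}$.*

*Proof.* Let $\chi$ be a translate of a fixed bump function. Then
$$(\partial_t+L)(\chi w)=\chi\partial_xf+\chi h+\sum_{j\le4}\partial_x^j(\chi_jw),$$
with bump functions $\chi_j$. By Bernstein's inequality, $\|\chi\partial_xf_M\|_{L^1_tH^{-2}}\lesssim M^{-1/2}\|f\|_{(L^1_{t,x})_1}$. Plancherel's theorem in $t$ gives $\|W(t)\phi\|_S\lesssim_T\|\phi\|_{H^{-2}}$. This handles the datum, $f$ and $h$.

We have $\chi_jw\in L^1_xL^2_t$, so the dual estimate bounds the remaining terms in $L^\infty_tH^{-2}$. For their $S$ norm, multiply by $e^{-t}$ and take the Fourier transform in $t$. It suffices that
$$\int\frac{e^{ix\xi}\xi^j\,d\xi}{1+i(\sigma-\omega(\xi))},\qquad j\le4,$$
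be bounded uniformly in $x$ and $\sigma$. For large $|\sigma|$ there are five simple poles of size $|\sigma|^{1/5}$, with bounded residues. For bounded $\sigma$ the multiplier is an integrable function plus a multiple of $\xi/(1+\xi^2)$. ∎

Using a cutoff in time, we see that a weak solution on an open interval satisfies, on each compact subinterval,
$$\|u\|_S+\sup_t\|u(t)\|_{H^{-2}_{ul}}<\infty. \tag{2.1}$$

**Lemma 2.2.** *There is $\epsilon_0>0$ with the following property. Let $K\ge K_0$, $K^5\tau\ge1$, $\ell\ge K^4\tau$, and $I=[t_0,t_1]$ with $|I|\le\tau$. Let $b(x)$ be real, with spectrum in $[-2,2]$ and*
$$\tau\big(\|b_x\|_\infty+K^{-3}\|b\|_\infty^2\big)\le\epsilon_0.$$
*Suppose that $v$ is bounded, has spatial spectrum in $K/2\le|\xi|\le2K$, and solves $(\partial_t+L+2b\partial_x)v=g_0+g_1+g_2$. Then for $1\le r\le\ell$,*
$$\sup_I\|v(t)\|_\ell+K^2\|v\|_S+\frac{\|v^*\|_r}{(K\min(r,K^4\tau))^{1/4}}\lesssim\mathcal R,$$
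*where*
$$\mathcal R=\|v(t_0)\|_\ell+\|g_0\|_{(L^1_tL^2_x)_\ell}+\log(2K^5\tau)\Big((K^5\tau)^{1/4}\|g_1\|_{(L^2_xL^1_t)_\ell}+K^{-2}\|g_2\|_{(L^1_xL^2_t)_\ell}\Big).$$

*Proof.* Let $\chi$ be a smooth cutoff at scale $K$, equal to $1$ for $K/2\le|\xi|\le2K$ and supported in $K/4\le|\xi|\le4K$. For amplitudes with $|\partial_\xi^ja|\lesssim K^{-j}$ put
$$E_a(t)f(x)=\frac1{\sqrt{2\pi}}\int e^{i\Phi+it\omega}a(x,\xi)\chi(\xi)f(\xi)\,d\xi,\qquad \Phi=x\xi+\frac{2\xi}{\omega'(\xi)}\int_0^xb,$$
and $E=E_1$. The hypotheses give $K^{-4}\|b\|_\infty\le\epsilon_0^{1/2}$. So in the kernel of $E_a(t)E_{a'}(s)^*$ the phase is $(x-y)\xi+(t-s)\omega$ plus a symbol of size $O(\epsilon_0^{1/2}K|x-y|)$.

Integration by parts bounds this kernel by $K\langle K(x-y)\rangle^{-10}$, unless $|x-y|\sim K^4|t-s|$. In that case van der Corput's lemma gives $K\langle K(x-y)\rangle^{-1/2}$. By the $TT^*$ argument, and Plancherel's theorem in $t$ for the $S$ norm,
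$$\|E_a(t)f\|_{L^2}+K^2\|E_af\|_S+\frac{\|(E_af)^*\|_{L^2(\Omega)}}{(K\min(|\Omega|,K^4\tau))^{1/4}}\lesssim\|f\|_{L^2}. \tag{2.2}$$

The choice of $\Phi$ cancels the term $2b\xi$, and the remaining terms are $O(\|b_x\|_\infty+K^{-3}\|b\|_\infty^2)$. Hence $(\partial_t+L+2b\partial_x)E=\epsilon_0\tau^{-1}E_a$ for some amplitude $a$. With $g=g_0+g_1+g_2$, it follows that for another amplitude $a'$,
$$E(t)E(t)^*v(t)=E(t)E(t_0)^*v(t_0)+\int_{t_0}^tE(t)\big(E(s)^*g+\epsilon_0\tau^{-1}E_{a'}(s)^*v\big)ds.$$
The kernel of $E(t)E(t)^*-\chi^2(D)$ is $O(\epsilon_0^{1/2}K\langle K(x-y)\rangle^{-9})$. This error can be absorbed. So can the last term above, which is of the type $g_0$.

Suppose first that the datum and the sources are measured over the whole line. By (2.2) and duality, the estimate holds for the datum and for $g_0$. It holds for $g_1,g_2$ when $s$ ranges over a fixed interval.

For the range $s<t$ we decompose this triangle dyadically into squares, as in [5], down to side $K^{-5}$. In one generation the squares have disjoint time intervals. Over disjoint intervals, the squares of the three norms on the left are subadditive, and the squares of the norms of $g_1,g_2$ are superadditive. Thus each of the $O(\log(2K^5\tau))$ generations obeys the bound. What remains has $|t-s|\lesssim K^{-5}$ and kernel $O(K\langle K(x-y)\rangle^{-10})$, and Young's inequality applies.

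Now fix an interval of length $\ell$, and apply this to the parts of the datum and sources within distance $C\ell$ of it. By the rapid decay of the kernel, the other parts contribute $O(\ell^{-1/2}\mathcal R)$ pointwise. This is acceptable because $\tau/\ell\le K^{-4}$. ∎

We turn to the normal form. It rests on the identity
$$\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_1+\xi_2)=\xi_1\xi_2(\xi_1+\xi_2)\,q,\qquad q=5(\xi_1^2+\xi_1\xi_2+\xi_2^2)-3\mu. \tag{2.3}$$
Given a weak solution, a time $t_0$ and a frequency $M_0\le1$, set $b=u_{\le M_0}(t_0)$ and
$$U(t)=\partial_x^{-1}u_{>M_0}(t_0)-\int_{t_0}^t(\mu u_{xx}+u_{xxxx}+F)\,ds.$$
Then $u=b+U_x$ and $(\partial_t+L)U=-F-\mu b_{xx}-b_{xxxx}$.

For $K\ge K_0$ let $B_K$ be the bilinear operator with symbol $\eta_K(\xi_1+\xi_2)/q$. By (2.3),
$$(\partial_t+L)B_K(U,U)=-\partial_x(U_x^2)_K+2B_K((\partial_t+L)U,U).$$
Therefore $v_K=u_K-B_K(U,U)$ solves
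$$(\partial_t+L+2b\partial_x)v_K=2B_K(F,U)-2b\,\partial_xB_K(U,U)+\mathcal O(b_x,u_{\sim K}). \tag{2.4}$$
The last term contains the commutator of $b$ with $\partial_x\eta_K(D)$ and the term $B_K(\mu b_{xx}+b_{xxxx},U)$.

Since $q\sim\max(|\xi_1|,|\xi_2|)^2$ on the support of the symbol,
$$B_K(F,U)=K^{-2}\mathcal O(U_{\le K/16},F_{>K/16})+\sum_{M>K/16}M^{-3}\mathcal O(u_M,F), \tag{2.5}$$
$$B_K(U,U)=K^{-3}\mathcal O(U_{\lesssim K},u_{\sim K})+\eta_K(D)\sum_{M\sim M',\ M,M'>K}M^{-4}\mathcal O(u_M,u_{M'}). \tag{2.6}$$
We call the last expression a *high-high sum*, also when $\eta_K$ is replaced by $\eta(\cdot/K)$. Its kernels decay rapidly at scale $1/M$. So for $r\ge1$ a high-high sum $H$ satisfies
$$K^{-1}\|H\|_\infty+K^{-1/2}\|H\|_r+\sup_{|\Omega|=r}\|H\|_{L^1(\Omega)}\lesssim\sup_{|\Omega|=r}\sum_{M>K}M^{-4}\|u_M\|^2_{L^2(\Omega)}. \tag{2.7}$$
We also note that
$$F_{>K/16}=\big(u_{>cK}^2+2u_{>cK}u_{\le cK}\big)_{>K/16}. \tag{2.8}$$

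For weak solutions, (2.4) is first verified for dyadic pieces. The series then converge, because (2.1) gives $F\in L^\infty_xL^1_t$ and $\|u_M\|_\infty\le CM^{5/2}$.

**Proposition 2.3.** *Let $u$ be a weak solution on an open interval. On each compact subinterval, for $K\ge2$ and $1\le r\le K^4$,*
$$\|u_K^*\|_r\le Cr^{1/4}K^{9/4},\qquad \sup_t\|u_K(t)\|_{K^4}\le CK^{5/2}.$$

*Proof.* Take $M_0=1$. In this proof constants may depend on $u$, and $U_1$ means $U_{\le1}$. By (2.1), $\|U_M\|_\infty\le CM^{3/2}$ and $\|U_M\|_S\le CM^{-1}$. Then (2.6) and (2.7) give
$$\|B_K(U,U)(t)\|_1\le CK^{1/2},\quad \|B_K(U,U)\|_S\le CK^{-3/2},\quad \|B_K(U,U)\|_{L^\infty_xL^1_t}\le CK^{-3}. \tag{2.9}$$
Define
$$\nu_K(U)=\sup_{1\le r\le K^4}r^{-1/4}K^{-1}\|U_K^*\|_r,\qquad \Sigma_K(U)=\sum_{M\ge1}\max(K,M)^{-2}\|U_M^*\|_{K^4}.$$
We know that $\nu_K\le CK^{3/2}$, and that
$$\Sigma_K\le C\sum_{M\le K}\nu_M+C\sum_{M>K}\min\big(KM^{-1}\nu_M,\ K^2M^{-1/2}\big).$$
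Suppose that $\nu_M\le CM^\theta$ for all $M$, where $1/4\le\theta\le3/2$. If $\theta<1$, then $\Sigma_K\le CK^\theta$. If $\theta\ge1$, split the second sum at $M=K^{1/(\theta-1/2)}$. Since $1+\frac{\theta-1}{\theta-1/2}\le\theta+\frac18$, we get $\Sigma_K\le CK^{\theta+1/8}$ in all cases.

Choose $\tau\le1$ small in terms of $b$. For large $K$, apply Lemma 2.2 with $\ell=K^4$ to $v_K$ multiplied by a cutoff in time. The derivative of the cutoff and the last term of (2.4) are $O(K^2)$ in $(L^1_tL^2_x)_\ell$. The other two terms of (2.4) are $O(\Sigma_K+1)$ in $(L^2_xL^1_t)_\ell$. Thus
$$\mathcal R\le C\big(K^2+K^{5/4}(\log K)\Sigma_K\big).$$
Also $\|B_K(U,U)\|_\infty\le CK$, so
$$\nu_K\le C\big(K^{1/4}+K^{-1/2}(\log K)\Sigma_K\big).$$
Hence $\theta$ may be replaced by $\max(1/4,\theta-1/4)$ on every compact subinterval. Five steps give $\theta=1/4$, which is the first claim. Now $\mathcal R\le CK^2$, and the second claim follows from (2.9). ∎

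*Proof of Theorem 1.2.* Let $u(t_0)=\tilde u(t_0)$. By continuity and the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to prove equality on a short interval $I=[t_0,t_1]$. The constants below do not depend on $|I|$.

Both solutions have the same $b$. Put $w=u-\tilde u$, $V=U-\tilde U$ and $d=\|w\|_S$. Then $\|F-\tilde F\|_{L^\infty_xL^1_t}\le Cd$, and Lemma 2.1 gives $\|w(t)\|_{H^{-2}_{ul}}\le Cd$. Since $V(t_0)=0$, we get $\|V_M\|_\infty\le CdM^{3/2}$ and $\|V_M\|_S\le CdM^{-1}$ for $M\ge1$. So (2.9) holds for $B_K(V,U+\tilde U)$ with an extra factor $d$.

The function $v_K-\tilde v_K$ vanishes at $t_0$. It solves (2.4) with right-hand side
$$2B_K(F,V)+2B_K(F-\tilde F,\tilde U)-2b\,\partial_xB_K(V,U+\tilde U)+\mathcal O(b_x,w_{\sim K}).$$
We have proved that $\Sigma_K(\tilde U)\le CK^{1/4}$. So Lemma 2.2 applies with
$$\mathcal R\le CK^2|I|^{1/2}\|w_{\sim K}\|_S+CK^{5/4}(\log K)\big(\Sigma_K(V)+dK^{1/4}\big).$$
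The same five steps give $\Sigma_K(V)\le CdK^{1/4}$. Therefore
$$\|w_K\|_S\le C|I|^{1/2}\|w_{\sim K}\|_S+CdK^{-1/4}.$$
Multiply by $\min(K,K')^{1/4}$, take the supremum in $K$, absorb the first term, and let $K'\to\infty$. For small $|I|$ this gives $\|w_K\|_S\le CdK^{-1/4}$. Since also $\|w_{\le N}\|_S\le C|I|^{1/2}N^{5/2}d$, we obtain
$$d\le C\big(N^{-1/4}+|I|^{1/2}N^{5/2}\big)d.$$
Taking $N$ large and then $|I|$ small gives $d=0$. ∎

## 3. Modified energies

Let $K\ge K_0$, let $m$ be either $\eta_K$ or $\eta(\cdot/K)$, and put $y=u_{\le8K}$. The cubic correction below is a local version of the multiplier $\sigma_3$ of [3]. We first remove the high-high interactions, so that it involves only the scale $K$.

**Proposition 3.1.** *Let $u$ be a weak solution on an open interval. There are a high-high sum $H$ and functions $\rho=K^{-4}\mathcal O(y,y,y)$ and $j=\mathcal O(y,y,y)$ such that $\zeta=m(D)u-H$ satisfies*
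$$\partial_t(\zeta^2-\rho)+2\zeta L\zeta=\partial_xj+Q, \tag{3.1}$$
*where*
$$\|Q\|_{(L^1_{t,x})_\ell}\lesssim\|u_{>cK}\|_S^2\big(\|y^*\|_\ell+\|H^*\|_\ell\big)\sum_{M\ge K}M^{-3}\|u_{\le8M}^*\|_\ell. \tag{3.2}$$
*If $m=\eta_K$, then $j=\mathcal O(u_{>cK},u_{>cK},y)$.*

*Proof.* Let $H$ be the bilinear expression in $(u,u)$ with symbol
$$-\frac{m(\xi_1+\xi_2)\big(1-\eta(\xi_1/8K)\eta(\xi_2/8K)\big)}{\xi_1\xi_2\,q}.$$
By (2.3),
$$(\partial_t+L)\zeta=-\partial_xm(D)(y^2)+G,\qquad G=\sum_{M\ge4K}M^{-3}\mathcal O(F_{>M/16},u_M).$$
Hence
$$\partial_t\zeta^2+2\zeta L\zeta=-2(m(D)y)\,\partial_xm(D)(y^2)+2H\partial_xm(D)(y^2)+2\zeta G.$$
The last two terms obey (3.2), by Hölder's inequality and (2.8) at frequency $M$.

Write $\mathcal T_a$ for the trilinear operator with symbol $a$. The first term is $\mathcal T_A(y,y,y)$ with a symmetric symbol $A$. On the plane $\xi_1+\xi_2+\xi_3=0$,
$$A=\frac{2i}3\sum_k\xi_km(\xi_k)^2,\qquad \sum_k\omega(\xi_k)=-\xi_1\xi_2\xi_3\,q.$$
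There $A$ vanishes when some $\xi_k=0$, and when all $|\xi_k|\le K/2$. So $\sigma=A/(i\sum_k\omega(\xi_k))$ is smooth on the plane.

Extend $\sigma$ by orthogonal projection, and cut it off to $|\xi_1+\xi_2+\xi_3|\le K/50$ and $|\xi|\lesssim K$. On its support at least two of the $|\xi_k|$ exceed $K/5$. In the cube $|\xi_k|\le16K$ we can write
$$A-i\sigma\sum_k\omega(\xi_k)=i(\xi_1+\xi_2+\xi_3)\gamma$$
with $\gamma$ smooth, because the left side vanishes on the plane. As functions of $\xi/K$, both $K^4\sigma$ and $\gamma$ have bounded derivatives, uniformly in $K$ and $\mu$.

Set $\rho=\mathcal T_\sigma(y,y,y)$ and $j=\mathcal T_\gamma(y,y,y)$. The equation for $y$ gives
$$\mathcal T_A(y,y,y)=\partial_t\rho+\partial_xj+3\mathcal T_\sigma(\partial_xF_{\le8K},y,y).$$
In the last term, two of the three arguments have frequency at least $K/16$. If these are the two factors $y$, use $F\le2u_{>cK}^2+2u_{\le cK}^2$. Otherwise use (2.8). In each case two factors go in $S$ and two in $L^2_xL^\infty_t$, which gives (3.2).

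If $m=\eta_K$, then $A$, and hence $\gamma$, is also supported where two frequencies exceed $K/5$. ∎

We call $u$ *tame* at frequency $K$ on $I$, with constant $C$, if
$$\begin{gathered}\sup_I\big(\|y\|_\infty+\|y\|_{K^4}+\|H\|_{K^4}\big)\le CK^{5/2},\qquad \|u_{>cK}\|_S^2\le CK^{3/4},\\ \|H\|_S\le CK^{-1},\qquad \|Q\|_{(L^1_{t,x})_{K^4}}\le CK^{4-1/20}.\end{gathered} \tag{3.3}$$

**Proposition 3.2.** *Let $T\ge1$ and $T'=C_*T$, where $C_*$ is a large absolute constant. Below, $C'$ depends only on $T$ and on the constant in (3.3).*

*(a) If $u$ is tame on $[0,t_1]$ with $t_1\le T$, then*
$$[\zeta(t_1)]^2_{K,x_0,1}\le[\zeta(0)]^2_{K,x_0,T'}+C'K^{-1/20}.$$

*(b) If moreover $m=\eta_K$, then*
$$\|u_K\|^2_{L^2([0,t_1]\times(x_0,x_0+1))}\lesssim[\zeta(0)]^2_{K,x_0,T'}+C'K^{-1/20}.$$

*(c) If $m=\eta_K$ and $u$ is tame on $[-T',T']$, then*
$$[\zeta(0)]^2_{K,x_0,T}\lesssim\|u_K\|^2_{L^2([-T',T']\times(x_0-1,x_0+1))}+C'K^{-1/20}.$$

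*Proof.* For a weight $\varphi(t,x)$, (3.1) gives
$$\begin{aligned}\frac d{dt}\int\varphi(\zeta^2-\rho)={}&\int(\varphi_t\zeta^2+5\varphi_x\zeta_{xx}^2)\\&+\int\big((\mu\varphi_{xxx}+\partial_x^5\varphi)\zeta^2-(3\mu\varphi_x+5\varphi_{xxx})\zeta_x^2-\varphi_t\rho-\varphi_xj+\varphi Q\big).\end{aligned}$$
Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,0]$, $\psi'>0$ on $(0,1)$, and $\psi=1$ on $[1,\infty)$. Put $z=(x-x_0)/K^4$. In the three cases we take
$$\begin{aligned}\varphi_a&=\psi(z+2+\beta(t_1-t))\,\psi(-z+2+\beta(t_1-t)),\\ \varphi_b&=\psi(z+2+\beta(t_1-t))\,\psi((x_0+2-x)/3),\\ \varphi_c&=\psi(z+T+1-t/\beta)\,\psi(x_0+1-x),\end{aligned}$$
where $\beta$ is a large absolute constant.

By (3.3), the time integral of the second line is $O(K^{4-1/20})$, and so is $\int\varphi\rho$. Indeed, the terms with $\rho$, and those with $j$ and a derivative of a slow factor, are $O(K^{7/2})$. A derivative of a unit-scale factor gives $O(K^{5/2}\|u_{>cK}\|_S^2)$ with $j$, and $O(K^2\|\zeta\|_S^2)$ with the quadratic terms. The other quadratic terms are $O(K^3)$.

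Now $\zeta_{xx}=K^2k*\zeta$, where $k$ is an integrable kernel concentrated at scale $1/K$. If $m=\eta_K$, there is also an identity $\zeta=K^{-2}k'*\zeta_{xx}$ of the same kind. Let $w\ge0$ be the absolute value of either of the two terms of $\varphi_x$. By Cauchy–Schwarz and the Lipschitz bound on $w$, the integral $\iint w\zeta_{xx}^2$ is at most $CK^4\iint w\zeta^2$. If $m=\eta_K$, it is also at least $C^{-1}K^4\iint w\zeta^2$. Both statements hold up to an error $O(K^3\|\zeta\|_S^2+1)$, and the error is $O(1)$ for $\varphi_a$.

So for $\varphi_a$ and $\varphi_b$ the slow factors contribute a nonpositive amount, up to acceptable errors. The unit-scale factor of $\varphi_b$ contributes a negative multiple of $K^4\iint w\zeta^2$. This proves (a) and (b).

For $\varphi_c$ the slow factor contributes a nonnegative amount, and $\varphi_c=0$ at time $\beta(T+2)$. This bounds the part of $[\zeta(0)]_{K,x_0,T}$ to the left of $x_0$. The symmetry $(t,x)\mapsto(-t,-x)$ gives the other part. ∎

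**Corollary 3.3.** *Conditions (a) and (b) of Theorem 1.3 are equivalent, and bounded sets correspond.*

*Proof.* Let $\zeta=W(t)(u_0)_K$. Under either condition, $\|\zeta\|_S+K^{-2}\sup_t\|\zeta(t)\|_{K^4}\le C$ on compact time intervals. This follows from Lemma 2.2 with $b=0$, using a cutoff in time under (a). The proof of Proposition 3.2 then applies with $H=\rho=j=Q=0$, and we sum (b) or (c) of that proposition over $K$. At bounded frequencies $W(t)$ has a Schwartz kernel. ∎

## 4. G.W.P. of the Kawahara equation in $X$

The main step is to prove tameness when the low frequencies are large. After rescaling they become small, but the time interval becomes long. The next proposition shows that frequency $K$ then behaves linearly for a time $\min(K,N)^5$.

Let $N$ be large and $N^9\le R\le N^{11}$. To each $K\ge2$ we attach
$$\kappa=\min(K,N),\qquad \tau=\kappa^5,\qquad n=(K/\kappa)^2,\qquad \ell=\ell_K=Rn^2.$$
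The symbol $\lessapprox$ denotes an inequality up to a fixed power of $\log2K$.

**Proposition 4.1.** *There is an absolute $\epsilon>0$ with the following property. Let $u$ be a smooth solution such that, on a compact time interval $I_0$,*
$$\begin{gathered}\|u_{\le N}(t)\|_R\le\epsilon,\qquad \sup_{x_0}\sum_{K>N}K^{-4}\|u_K(t)\|^2_{L^2(|x-x_0|\le\ell_K)}\le\epsilon^2N^{-4},\\ \|u_{>N^{18}}\|_S\le\epsilon N^{-2}.\end{gathered} \tag{4.1}$$
*Then for $K\ge N$, on each $I\subset I_0$ with $|I|\le N^5$,*
$$\|u_{>cK}\|_S\lessapprox N^{-2},\qquad \|Q\|_{(L^1_{t,x})_\ell}\lessapprox n^{7/4}N^{-11/6}. \tag{4.2}$$

*Proof.* By (4.1), $\|u_K(t)\|_\ell\lesssim\epsilon n$. Write $f\prec_r(\alpha,\beta)$ if $f^*\le f^\sharp+\beta$ for some function $f^\sharp\ge0$ with $\|f^\sharp\|_r\le\alpha$. This relation is stable under averages of translates. If it holds on each of $k$ time intervals, it holds on their union with $(k^{1/2}\alpha,\beta)$. The constant $\beta$ accounts for the low frequencies carried along by very fast waves.

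Let $\delta=N^{-4}(\log N)^2$. Let $Z\ge\epsilon$ be the least number such that
$$\|u_K\|_S\le Z\kappa^{-2},\qquad u_K\prec_r\big(Zn(K\min(r,K^4\tau))^{1/4},\,K\delta\big) \tag{4.3}$$
for all $K\ge2$, all $R\le r\le\ell$, and all $I\subset I_0$ with $|I|\le\tau$. As the right endpoint of $I_0$ increases, $Z$ varies continuously, starting from $O(\epsilon)$. We show that $Z\lesssim\epsilon+Z^2$ while $Z$ is small, so that $Z\lesssim\epsilon$. Fix $K$ and $I$, and let $t_0$ be the left endpoint of $I$.

**Step 1. Low frequencies.** Summing (4.3) up to $N^{18}$ and using (4.1), we get
$$\|u_{>N}\|_S^2\lesssim Z^2\delta,\qquad \|u_{>cK}\|_S\lessapprox Z\kappa^{-2}\quad(K\ge K_0). \tag{4.4}$$
Let $\tau^{-2/3}\lesssim M\le K_0$. Integrate the equation for $u_{\le M}$ over intervals of length $M^{-3/2}$. Use $F\le2u_{\le N}^2+2u_{>N}^2$, Bernstein's inequality for the first part, and (4.4) for the second. This gives
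$$u_{\le M}\prec_R\big(C\epsilon(1+\tau M^{3/2})^{1/2},\,CZ^2M\delta\big). \tag{4.5}$$
For $K\le K_0$, this and Bernstein's inequality prove (4.3) with $C\epsilon$ in place of $Z$.

Now let $K>K_0$, and define $b$ and $U$ with $M_0\sim\tau^{-2/3}$. Then
$$\|b\|_R\lesssim\epsilon,\qquad \|b\|_\infty\lesssim\epsilon\tau^{-1/3},\qquad \|b_x\|_\infty\lesssim\epsilon\tau^{-1},$$
so Lemma 2.2 applies. The definition of $U$ and the same splitting of $F$ give
$$U_{\le M_0}\prec_R(C\epsilon\tau^{2/3},C\delta),\qquad \|U_{\le M_0}\|_\infty\lesssim Z\tau^{1/3}.$$
By (4.5), each $U_M$ with $M_0<M\le1$ also satisfies the first bound. Bernstein's inequality for all the pieces above $M_0$ gives
$$\|U_{\lesssim K}\|_\infty\lesssim Z(\tau^{1/3}+nK^{-1/2})\lesssim ZK^3. \tag{4.6}$$

**Step 2. Maximal functions.** Up to powers of $\log2K$ in the first and third bounds, and up to constants in the second,
$$u_{\lesssim K}\prec_\ell\big(Zn^{13/8}\kappa^{5/2},\,K\delta\big), \tag{4.7}$$
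$$\sum_{M>K/16}M^{-3}|u_M|\prec_\ell\big(Zn^{1/8}\kappa^{-1/3},\,K^{-2}\delta\big), \tag{4.8}$$
$$K^{-2}U_{\lesssim K}\prec_\ell\big(Zn^{1/8}\kappa^{4/3},\,K^{-2}\delta\big). \tag{4.9}$$
Each is obtained by adding bounds for the dyadic pieces.

For $2\le M\le\kappa$, divide $I$ into $(\kappa/M)^5$ intervals and apply (4.3). This gives $\alpha\lesssim Z\kappa^{5/2}$ at scale $R$, hence $\alpha\lesssim Zn\kappa^{5/2}$ at scale $\ell$. For $u_{\le1}$ use (4.5). For $\kappa<M\lesssim K$, (4.3) gives $\alpha\lesssim Zn(M\kappa)^{5/4}$. Together with Step 1, these prove (4.7) and (4.9).

In (4.8), the terms with $M\le N$ contribute $O(ZM^{-1/2})$ each, and those with $M\sim K$ are covered by (4.7). For $M>\max(K,N)$ we apply (4.3) with $r=\ell$ and get
$$ZN^{-2}M^{-3/4}\min(\ell,M^4N^5)^{1/4}\le ZN^{-2}M^{-3/4}\ell^{1/12}(M^4N^5)^{1/6}\le ZM^{-1/12}N^{-1/4}n^{1/6}.$$
The sum over $M>Nn^{1/2}$ is $O(Zn^{1/8}N^{-1/3})$, which proves (4.8).

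**Step 3. The sources.** The last term of (2.4) is $O(\epsilon^2n)$ in $(L^1_tL^2_x)_\ell$. By (2.5), (2.6) and (2.8), the other two terms are absolutely convergent sums of expressions $\mathcal O(a,h,f)$ of the following kind.

- The factor $a$ is one of $K^{-2}U_{\lesssim K}$, $M^{-3}u_M$, $K^{-3}u_{\le cK}$ and $K^{-3}b$. It obeys the bound in (4.9).
- The factor $h$ has frequency $\gtrsim K$, and $\|h\|_S\lessapprox Z\kappa^{-2}$.
- The factor $f$ obeys either the same bound as $h$ or the bound in (4.7). In both cases (4.1) and (4.4) give $\|f\|_{(L^2_{t,x})_\ell}\lesssim ZnN^{7/2}\log N$.

Split $a=a_1+a_2$, where $|a_1|\le a^\sharp$ and $|a_2|\lessapprox K^{-2}\delta$. When $f$ obeys (4.7), split $f=f_1+f_2$ in the same way. Note that $(K^5\tau)^{1/4}=n^{5/8}\kappa^{5/2}$ and $K^2=n\kappa^2$. Hölder's inequality gives the following contributions to $\mathcal R$, up to logarithms of $K$.

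| term | norm | contribution |
|---|---|---|
| $a_1hf$, with $f$ bounded in $S$ | $L^2_xL^1_t$ | $Z^3n^{3/4}\kappa^{-1/6}$ |
| $a_1hf_1$ | $L^1_xL^2_t$ | $Z^3n^{3/4}\kappa^{-1/6}$ |
| $a_1hf_2$ | $L^1_tL^2_x$ | $Z^2n^{5/8}\kappa^{17/6}\delta$ |
| $a_2hf$ | $L^2_xL^1_t$ | $Z^2n^{5/8}\kappa^{-3/2}N^{-1/2}(\log N)^3$ |

All four are $O(Z^2n^{3/4}\kappa^{-1/6})$. The factor $n^{-1/4}\kappa^{-1/6}$ absorbs the logarithms, so the sources contribute $O(Z^2n)$.

**Step 4. The correction.** By (4.6), the first term of (2.6) is bounded by $CZ$ times an average of translates of $|u_{\sim K}|$.

By (2.7) and (4.1), the high-high sum in (2.6) is $O(K^{1/2}\epsilon^2\kappa^{-4})=O(\epsilon^2n)$ in the norm $\|\cdot\|_\ell$ at each time. Its $S$ norm is at most
$$C\sum M^{-4}\|u_{M'}\|_\infty\|u_M\|_S\lesssim Z^2\kappa^{-2}.$$
Its part with $M,M'>N$ is $O(\epsilon^2KN^{-4})$ pointwise, by (2.7). In the remaining part $\|u_{M'}\|_\infty\lesssim\epsilon M^{1/2}$, so that part obeys (4.8) with an extra factor $\epsilon$.

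Thus $\mathcal R\lesssim(\epsilon+Z^2)n$. Adding $B_K(U,U)$ to the bounds of Lemma 2.2 gives (4.3) with $C(\epsilon+Z^2)$ in place of $Z$, and with $CZK\delta\le K\delta$ as the second constant. This closes the bootstrap.

**Step 5. Conclusion.** The first bound in (4.2) is (4.4). Let $K\ge N$. Then $\ell^{1/2}\le nN^{11/2}$, and $\|H\|_\infty\lesssim KN^{-4}$ by (2.7). So (4.7) and (4.8) give
$$\|y^*\|_\ell+\|H^*\|_\ell\lessapprox n^{13/8}N^{5/2},\qquad \sum_{M\ge K}M^{-3}\|u^*_{\le8M}\|_\ell\lessapprox n^{1/8}N^{-1/3}.$$
The second bound in (4.2) now follows from (3.2). ∎

**Proposition 4.2.** *Let $T\ge1$, and let $u$ be a smooth solution with $\|u_0\|_{X_{T'}}\le A_0$. There are $C$ and $\Lambda$, depending only on $A_0$ and $T$, such that $\|u\|_{\mathcal L([0,T])}\le C$ and, for $K>\Lambda$,*
$$\|u_K\|^2_{L^2([0,T]\times(x_0,x_0+1))}\lesssim[(u_0)_K]^2_{K,x_0,T'}+CK^{-1/20}. \tag{4.10}$$

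*Proof.* We choose $A$, then a dyadic $\Gamma$, then $N\in8^{\mathbb N}$, each large in terms of $A_0$, $T$ and the previous ones. Put $\lambda=\Gamma N^{4/3}$ and $\Lambda=\lambda N$. Then $\lambda^7=\Gamma^3\Lambda^4$.

Assume that on $[0,t_1]\subset[0,T]$,
$$\|u_{\le\Lambda}(t)\|_{\Lambda^4}\le A\Lambda^2,\qquad \sup_{x_0}\sum_{K>\Lambda}[u_K(t)]^2_{K,x_0,1}\le A^2,\qquad \|u_{>\Lambda}\|_{\mathcal L([0,t_1])}\le A. \tag{4.11}$$
Averaging the definition of $X_1$ over $x_0$ in an interval of length $\Lambda^4$ gives
$$\|(u_0)_{\le\Lambda}\|_{\Lambda^4}\lesssim A_0\Lambda^2. \tag{4.12}$$
So (4.11) holds for small $t_1$. We improve $A$ to $A/2$.

By (4.11), $\|F\|_{(L^1_{t,x})_1}\lesssim TA^2\Lambda^4$. Since $\lambda N^{18}\ge\Lambda^8$, Lemma 2.1 gives $\|u_{>\lambda N^{18}}\|_S\le C_TA^2$.

The function $\lambda^{-4}u(\lambda^{-5}t,\lambda^{-1}x)$ solves (1.1) with $\mu\lambda^{-2}$ in place of $\mu$. This scaling multiplies squared $L^2_x$ norms by $\lambda^{-7}$ and squared $S$ norms by $\lambda^{-3}=\Gamma^{-3}N^{-4}$. So for large $\Gamma$ the rescaled solution satisfies (4.1), with
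$$R=\lambda\Lambda^4=\Gamma^5N^{32/3}\in[N^9,N^{11}].$$
Its time interval is a union of $O(T\Gamma^5N^{5/3})$ intervals of length at most $N^5$. We add up (4.2) and return to the original variables, in which $n=(K/\Lambda)^2$. For $K\ge\Lambda$, with constants independent of $N$ and $t_1$, this gives
$$\|u_{>cK}\|_S^2\lessapprox N^{5/3}\le\Lambda^{5/7},\qquad \|Q\|_{(L^1_{t,x})_{K^4}}\lessapprox K^4n^{-1/4}N^{-1/6}\lesssim K^{4-1/14}.$$

By (4.11), Bernstein's inequality and (2.7),
$$\|u_{\le8K}\|_\infty+\|u_{\le8K}\|_{K^4}\lesssim AK^{5/2},\qquad \|H(t)\|_{K^4}\lesssim A^2K^{1/2}.$$
It follows that $\|H\|_S\lesssim AK^{-3/2}\|u_{>cK}\|_S$. Thus $u$ is tame at every $K\ge\Lambda$, with a constant independent of $N$. Moreover, replacing $\zeta$ by $m(D)u$ changes the quantities $[\,\cdot\,]$ in Proposition 3.2 by $O(K^{-3/2})$.

Apply Proposition 3.2(a) with $m=\eta(\cdot/\Lambda)$, and use (4.12). Apply (a) and (b) with $m=\eta_K$, and sum over $K>\Lambda$. The errors total $O(\Lambda^{-1/20})$, which is less than $1$ for large $N$. We obtain (4.11) with $C_T(A_0+1)$ in place of $A$, where $C_T$ depends only on $T$. Take $A=2C_T(A_0+1)$. By continuity (4.11) holds on $[0,T]$, and both conclusions follow. ∎

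*Proof of existence and continuity in Theorem 1.3.* Let $u_0\in X$. Take a real Schwartz function $\chi$ with $\chi(0)=1$ and spectrum in $[-1/4,1/4]$. For dyadic $k$ set
$$u_0^k=\chi(x/k)(u_0)_{\le k}\in H^\infty.$$
The commutator of $\eta_K(D)$ with $\chi(x/k)$ gains a factor $K^{-1}$. So, uniformly in $k$,
$$[(u_0^k)_K]_{K,x_0,T}\lesssim[(u_0)_K]_{K,x_0,T+1}+CK^{-1}.$$
By Proposition 4.2 and the symmetry $(t,x)\mapsto(-t,-x)$, the smooth solutions $u^k$ are bounded in $\mathcal L$. By (4.10), $u^k_{>N}\to0$ in $L^2_{loc}(\mathbb R^2)$ as $N\to\infty$, uniformly in $k$.

For fixed $N$, the functions $u^k_{\le N}$ and their $x$-derivatives are bounded and have bounded variation in $t$, locally uniformly in $k$. Hence a subsequence of $u^k$ converges strongly in $L^2_{loc}(\mathbb R^2)$. We can therefore pass to the limit in the weak formulation on $t>0$ and on $t<0$. The limit is a global weak solution with datum $u_0$, and it is unique by Theorem 1.2. It inherits the bounds of Proposition 4.2, with the right side of (4.10) replaced by $[(u_0)_K]^2_{K,x_0,T'+1}+CK^{-1/20}$.

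Now let $u_0^k$ be any sequence as in the last statement of the theorem. Then $u_0^k\to u_0$ in $\mathcal S'$, and by Corollary 3.3 the sequence is bounded in every $X_T$. By the linear case of Proposition 3.2(c), the tails $\sum_{K>N}[(u_0^k)_K]^2_{K,x_0,T}$ tend to zero uniformly in $k$, for each $x_0$ and $T$. The same compactness argument applies, and Theorem 1.2 identifies every limit with $u$. ∎

**Remark 4.3.** For $u_0\in X$, uniqueness also holds on $[0,T)$. Indeed, a weak solution there extends to negative times by the solution just constructed, and Theorem 1.2 applies.

## 5. Ill-posedness outside $X$

The next result completes the proof of Theorem 1.3.

**Theorem 5.1.** *If $u$ is a global weak solution, then $u(t)\in X$ for every $t$.*

*Proof.* It suffices to take $t=0$. On each compact time interval, (2.1), (2.7) and Proposition 2.3 give
$$\|y^*\|_{K^4}+\|H^*\|_{K^4}\le CK^{13/4},\qquad \sum_{M\ge K}M^{-3}\|u^*_{\le8M}\|_{K^4}\le C\sum_{M\ge K}KM^{-3/4}\le CK^{1/4}.$$
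So $\|Q\|_{(L^1_{t,x})_{K^4}}\le CK^{7/2}$ by (3.2). The other conditions in (3.3) follow from the same three facts. Thus $u$ is tame at all $K\ge K_0$, with a uniform constant.

Write $H^K$ for the function $H$ at time $0$ with $m=\eta_K$. Summing Proposition 3.2(c) over $K$, we get for every $T$
$$\sup_{x_0}\sum_{K\ge K_0}\big[u_K(0)-H^K\big]^2_{K,x_0,T}<\infty. \tag{5.1}$$
It remains to remove $H^K$. Let
$$s_N=\sup_{|\Omega|=N^4}\sum_{K\ge N}K^{-4}\|u_K(0)\|^2_{L^2(\Omega)},$$
which is finite by (2.1). For $K\ge N\ge K_0$, (2.7) gives $\|H^K\|_\infty\le CK$, and $\|H^K\|_{L^1(\Omega)}\lesssim s_N$ when $|\Omega|=N^4$. Hence $\|H^K\|^2_{N^4}\le CKs_N$.

By (5.1), $s_N\le C+CN^{-3}s_N$, so $s_N\le C$ for large $N$. Therefore $\|H^K\|_{K^4}\le CK^{1/2}$ for large $K$. Now (5.1) shows that $u(0)\in X$. ∎

**Corollary 5.2.** *(a) There is a smooth bounded datum, tending to zero at infinity, for which (1.1) has no global weak solution.*

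*(b) If $u_0\notin H^{-2}_{ul}$, then (1.1) has no weak solution on any interval $[0,T)$.*

*Proof.* For (a), take a nonzero real $\phi\in C_c^\infty(1,2)$ and $K_j=4^j$, and put
$$u_0(x)=\sum_{j\ge1}j^{-1/2}\phi(x/K_j^4)\cos(K_jx).$$
The terms have disjoint supports, and $[(u_0)_{K_j}]^2_{K_j,0,2}\sim1/j$ for large $j$. So $u_0\notin X$, and Theorem 5.1 applies.

For (b), apply Lemma 2.1 backward in time, with a cutoff that equals $1$ near $t=0$ and vanishes for $t\ge T/2$. It shows that the initial value of any weak solution lies in $H^{-2}_{ul}$. ∎

In particular, for every $s<-2$ there are compactly supported data in $H^s(\mathbb R)$ with no weak solution. Among the uniformly local spaces $H^s_{ul}$, all data have a global weak solution if and only if $s>0$.

## References

[1] A. Babin, A. Ilyin, E. Titi, On the regularization mechanism for the periodic Korteweg–de Vries equation, Comm. Pure Appl. Math. 64 (2011).

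[2] A. Chapouto, R. Killip, M. Vişan, Bounded solutions of KdV: uniqueness and the loss of almost periodicity, Duke Math. J. 173 (2024).

[3] W. Chen, Z. Guo, Global well-posedness and I-method for the fifth-order Korteweg-de Vries equation, arXiv:0910.5895.

[4] W. Chen, J. Li, C. Miao, J. Wu, Low regularity solutions of two fifth-order KdV type equations, arXiv:0710.2704.

[5] M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).

[6] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$, J. Amer. Math. Soc. 16 (2003).

[7] S. Cui, D. Deng, S. Tao, Global existence of solutions for the Cauchy problem of the Kawahara equation with $L^2$ initial data, Acta Math. Sin. 22 (2006).

[8] B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schrödinger equation when $d\ge3$, J. Amer. Math. Soc. 25 (2012).

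[9] D.-A. Geba, B. Lin, Unconditional well-posedness for the Kawahara equation, arXiv:2007.08923.

[10] M. Ifrim, D. Tataru, Global solutions for 1D cubic defocusing dispersive equations: Part I, arXiv:2205.12212.

[11] T. Kato, Local well-posedness for Kawahara equation, Adv. Differential Equations 16 (2011).

[12] T. Kato, Global well-posedness for the Kawahara equation with low regularity data, arXiv:1202.6443.

[13] T. Kawahara, Oscillatory solitary waves in dispersive media, J. Phys. Soc. Japan 33 (1972).

[14] C. Kenig, G. Ponce, L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991); Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993).

[15] R. Killip, M. Vişan, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019).

[16] H. Koch, D. Tataru, Well-posedness for the Navier–Stokes equations, Adv. Math. 157 (2001).

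[17] H. Koch, D. Tataru, Energy and local energy bounds for the 1-D cubic NLS equation in $H^{-1/4}$, arXiv:1012.0148.

[18] Z. Ouyang, Unconditional uniqueness of KdV and mKdV Green solutions at low regularity, arXiv:2611.09885.

[19] G. Ponce, Lax pairs and higher order models for water waves, J. Differential Equations 102 (1993).

[20] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, Comm. Pure Appl. Math. 38 (1985).

[21] Y. Wang, Global well-posedness of the Korteweg–de Vries equation with smooth non-decaying initial data, arXiv:2612.41665.

[22] J. Zhao, Local well-posedness for dispersive equations with bounded data, arXiv:2409.04706.
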